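\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\co}{\overline{\operatorname{co}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\begin{document}

\title[Rigidity and sharp stability of Hausdorff isometries]
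{Rigidity and sharp stability of Hausdorff isometries of hyperspaces over Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ and $Y$ be real Banach spaces. We consider a class of hyperspaces with the Hausdorff metric which includes those of compact convex sets, weakly compact convex sets, bounded closed convex sets, finite sets, compact sets, and all bounded closed sets. We prove that a surjective isometry between two such hyperspaces always comes from an affine isometry of $X$ onto $Y$, and that this representation is stable. More precisely, if $F$ is a surjective $\eps$-isometry with $F(\{0\})=\{0\}$, then there is a surjective linear isometry $U:X\to Y$ such that
\[
\dH(F(A),U[A])\le3\eps\qquad\text{for every }A.
\]
The constant $3$ is optimal for each of these hyperspaces, already over $\ell_\infty^3$. The case $\eps=0$ contains the theorem of Cheng, He, Liu and Zheng on bounded closed convex sets and answers the question of Zhou, Zhang and Liu on compact convex sets.
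\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MazurUlam1932}, the metric of a real normed space determines its affine structure. Hyers and Ulam \cite{HyersUlam1945} asked whether this fact is stable. A map between metric spaces is an \emph{$\eps$-isometry} if it changes every distance by at most $\eps$. After the work of Gruber \cite{Gruber1978} and Gevirtz \cite{Gevirtz1983}, Omladi\v{c} and \v{S}emrl \cite{OmladicSemrl1995} proved that a surjective $\eps$-isometry between Banach spaces which fixes the origin is within $2\eps$ of a linear isometry, and that $2$ is optimal. \v{S}emrl and V\"ais\"al\"a \cite{SemrlVaisala2003} obtained the same bound for almost surjective maps.

For spaces of sets, the first results were finite-dimensional. In 1975, Schneider \cite{Schneider1975} showed that the surjective Hausdorff isometries of the compact convex subsets of Euclidean space come from rigid motions, and Gruber and Lettl \cite{GruberLettl1980} later described the nonsurjective ones. Compact sets without convexity were treated by Gruber \cite{Gruber1980} and Bandt \cite{Bandt1986}. Foertsch \cite{Foertsch2004} extended both representation theorems to classes of proper geodesic spaces which contain the finite-dimensional strictly convex normed spaces. Chinen \cite{Chinen2015} determined the isometries of the space of sets with at most $n$ points in Euclidean space.

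In infinite dimensions, Zhou, Zhang and Liu \cite{ZhouZhangLiu2018} represented the surjective isometries of the hyperspace $\cK(X)$ of nonempty compact convex sets, assuming a smoothness condition and that $\{0\}$ is fixed. They asked whether these two assumptions are needed. Cheng and Zheng \cite{ChengZheng2022} proved that singletons are always preserved, and obtained the representation when one of the spaces is strictly convex or G\^ateaux smooth. Stability was considered in \cite{ZhouZhangLiu2021}, where the bound $3\eps$ was proved for bijective $\eps$-isometries $\cK(X)\to\cK(Y)$ fixing $\{0\}$, provided that the weak-star exposed points of both dual balls are weak-star dense in the dual spheres.

For the hyperspace $\cC(X)$ of nonempty bounded closed convex sets, Cheng and Zheng \cite{ChengZheng2021} obtained the representation under geometric assumptions, and Cheng, He, Liu and Zheng \cite{CHLZ2026} recently proved it for all Banach spaces. The latter theorem is our starting point. Its proof rests on the uniqueness of geodesics along the rays $t\mapsto\overline{A+tB_X}$. These rays leave $\cK(X)$ when $\dim X=\infty$, and the uniqueness fails once nonconvex sets are allowed. Three questions therefore remain for arbitrary Banach spaces: whether the representation holds for compact convex sets, whether it holds without convexity, and whether it is stable.

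We answer all three and find the best stability constant. Let $\cH(X)$ be the space of nonempty bounded closed subsets of $X$ with the Hausdorff metric $\dH$, and write $f[A]$ for the image of $A$ under $f$. We call a nonempty family $\cA\subseteq\cH(X)$ an \emph{admissible hyperspace over $X$} if it is of one of the following two types.
\begin{itemize}
\item \emph{Convex type.} All members of $\cA$ are convex, and $\co(A\cup\{x\})$ and $\overline{f[A]}$ belong to $\cA$ whenever $A\in\cA$, $x\in X$, and $f:X\to X$ is continuous and affine.
\item \emph{Nonconvex type.} The sets $A\cup\{x\}$ and $\overline{f[A]}$ belong to $\cA$ whenever $A\in\cA$, $x\in X$, and $f:X\to X$ is Lipschitz.
\end{itemize}
The polytopes, $\cK(X)$, the weakly compact convex sets, and $\cC(X)$ are of convex type. The finite sets, the compact sets, and $\cH(X)$ are of nonconvex type.

The proof uses Lipschitz flows in place of geodesics. We show that every Lipschitz flow on the metric space $\cA$ preserves the singletons, and also the segments or the sets with at most $n$ points, according to the type. This identifies these families in metric terms and leads to the representation of isometries. An $\eps$-isometry is then compared with a slightly rescaled copy of itself, which reduces stability to a problem about maps near the identity.

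\begin{mainthm}
Let $\cA$ and $\cB$ be admissible hyperspaces over real Banach spaces $X$ and $Y$, let $\eps\ge0$, and let $F:\cA\to\cB$ be a surjective $\eps$-isometry.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a surjective affine isometry $T:X\to Y$ such that
\[
\dH(F(A),T[A])\le\tfrac72\eps\qquad(A\in\cA).
\]
In particular, if $F$ is an isometry, then $F(A)=T[A]$ for all $A\in\cA$.
\item If $F(\{0\})=\{0\}$, there is a unique surjective linear isometry $U:X\to Y$ such that
\begin{equation}\label{eq:main}
\dH(F(A),U[A])\le3\eps\qquad(A\in\cA).
\end{equation}
\item For $X=Y=\ell_\infty^3$ and every admissible $\cA=\cB$, the constant $3$ in \eqref{eq:main} cannot be lowered, even for bijective $F$.
\end{enumerate}
\end{mainthm}

Thus the Omladi\v{c}--\v{S}emrl constant $2$ does not carry over to hyperspaces in general. It does carry over to convex sets in smooth spaces, and to the setting of \cite{ZhouZhangLiu2021}; see Corollary~\ref{cor:smooth}. We do not know whether the constant $7/2$ in the unnormalized statement (a) is optimal.

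Section~2 collects notation and elementary estimates. Section~3 studies Lipschitz flows, and Section~4 applies them to exact isometries. Section~5 treats approximate isometries near the identity, and Section~6 constructs the extremal examples. Section~7 proves the Main Theorem and derives some consequences.

\section{Preliminaries}

Banach spaces are assumed to be real and nonzero. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$, and $\co$ denotes the closed convex hull. For $A,B\in\cH(X)$ and $x\in X$, define the \emph{excess} and the \emph{radius function} by
\[
\ex(A,B)=\sup_{a\in A}\dist(a,B),
\qquad
r_A(x)=\sup_{a\in A}\norm{a-x}=\dH(A,\{x\}),
\]
and put $\abs A=r_A(0)$. Then $\dH(A,B)=\max\{\ex(A,B),\ex(B,A)\}$, and $\cH(X)$ is complete. The excess satisfies the triangle inequality, $r_A$ is convex, $\abs{r_A-r_B}\le\dH(A,B)$, and $\ex(A,B)\le r_A(b)$ for every $b\in B$.

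We write $\cF_n(X)$ for the family of nonempty sets with at most $n$ points, and $\cS(X)$ for the family of segments $[p,q]$, where $p=q$ is allowed. Both are closed in $\cH(X)$. A set is \emph{$s$-separated} if its distinct points are at distance at least $s$.

Let $\cA$ be admissible. Constant maps show that $\cA$ contains all singletons. For $A\in\cA$, we let $A\vee x$ denote $\co(A\cup\{x\})$ in the convex type and $A\cup\{x\}$ in the nonconvex type. In both cases
\[
\dH(A\vee x,A)=\dist(x,A).
\]
The operations in the definition of admissibility are $\dH$-continuous, so the closure $\overline\cA$ in $\cH(X)$ is admissible and has the same type.

If $\cA$ is of nonconvex type, $A\in\cA$, $r=\dist(b,A)>0$, and $R\ge r_A(b)$, put
\begin{equation}\label{eq:radial}
A_{b,R}=\overline{\{b+R\hat a:a\in A\}},\qquad\hat a=\frac{a-b}{\norm{a-b}}.
\end{equation}
This subset of $b+RS_X$ belongs to $\cA$, because $x\mapsto b+R(x-b)/\max\{r,\norm{x-b}\}$ is Lipschitz. It satisfies $\dH(A,A_{b,R})\le R-r$.

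The next two lemmas recover the excess from the Hausdorff distance by adjoining one point. They replace the parallel-body formula of \cite[Proposition~5.1]{CHLZ2026}.

\begin{lemma}[Moving away from a set]\label{lem:escape}
Let $A\in\cH(X)$, $b\notin A$, and $R,\eta>0$. Suppose that $A$ is convex, or that $A$ is finite and $s$-separated with $R+\dist(b,A)\le s/2$. Then there is $x\in X$ with
\[
\norm{x-b}=R,\qquad\dist(x,A)\ge R+\dist(b,A)-\eta.
\]
\end{lemma}

\begin{proof}
If $A$ is convex, choose $x^*\in S_{X^*}$ with $x^*(b)-\sup_Ax^*=\dist(b,A)$, and $u\in S_X$ with $x^*(u)\ge1-\eta/R$. Take $x=b+Ru$. If $A$ is finite, let $a\in A$ be nearest to $b$, and take $x=b+R(b-a)/\norm{b-a}$. Then $\norm{x-a}=R+\dist(b,A)\le s/2$, so $a$ is also nearest to $x$.
\end{proof}

\begin{lemma}[Transfer of the excess]\label{lem:transfer}
Let $\gamma\ge0$, and let $A,B,C,A',B',C'\in\cH(X)$ satisfy
\[
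\ex(A',C')<\dH(C,A)-\gamma\le\dH(C',A'),
\qquad
\dH(C',B')\le\dH(C,B)+\gamma.
\]
Then $\dH(C,A)-\dH(C,B)\le\ex(B',A')+2\gamma$.
\end{lemma}

\begin{proof}
The strict inequality forces $\dH(C',A')=\ex(C',A')$, and this is at most $\dH(C',B')+\ex(B',A')$.
\end{proof}

A \emph{smooth point} of a subspace $E\subseteq X$ is a point $u\in S_E$ with exactly one norming functional in $S_{E^*}$. This functional, denoted by $u^*$, is the G\^ateaux derivative of the norm of $E$ at $u$. If $E$ is finite-dimensional, the smooth points are dense in $S_E$, and hence
\begin{equation}\label{eq:norming}
\norm w=\sup\{u^*(w):u\text{ is a smooth point of }E\}\qquad(w\in E).
\end{equation}
The use of such points in the study of isometries goes back to Figiel \cite{Figiel1968}.

\begin{lemma}[The norm at infinity]\label{lem:smooth}
Let $u$ be a smooth point of $E\subseteq X$, and let $x_R\in X$ satisfy $x_R/R\to u$ as $R\to\infty$. Then $\norm{x_R+w}-\norm{x_R}\to u^*(w)$ for every $w\in E$.
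\end{lemma}

\begin{proof}
Put $u_R=x_R/\norm{x_R}$, so that $u_R\to u$. For fixed $s>0$ and large $R$, the triangle inequality gives $\norm{x_R+w}-\norm{x_R}\le\norm{su_R+w}-s$. Letting $R\to\infty$ and then $s\to\infty$, we see that the upper limit is at most $u^*(w)$. The lower bound follows by applying this to $-w$, since $\norm{x_R+w}+\norm{x_R-w}\ge2\norm{x_R}$.
\end{proof}

We shall use two known extensions of the Mazur--Ulam theorem.

\begin{theorem}[Mankiewicz \cite{Mankiewicz1972}]\label{thm:mank}
An isometry from a nonempty connected open subset of a real normed space onto an open subset of another extends to a surjective affine isometry between the two spaces.
\end{theorem}

\begin{theorem}[\v{S}emrl and V\"ais\"al\"a \cite{SemrlVaisala2003}]\label{thm:SV}
Let $f:X\to Y$ be an $\eps$-isometry between Banach spaces with $f(0)=0$ and $\sup_{y\in Y}\dist(y,f[X])<\infty$. Then there is a surjective linear isometry $U:X\to Y$ with $\norm{f(x)-Ux}\le2\eps$ for all $x\in X$.
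\end{theorem}

\section{Metric rigidity of finite sets and segments}

In this section $\cA$ is an admissible hyperspace over $X$. A \emph{Lipschitz flow} on $\cA$ is a one-parameter group $(G_t)_{t\in\mathbb R}$ of bijections of $\cA$ with two properties. First, for some $L\ge0$,
\[
\dH(G_tA,G_tB)\le e^{L\abs t}\dH(A,B)\qquad(A,B\in\cA,\ t\in\mathbb R).
\]
Second, every bounded subfamily of $\cA$ has a \emph{speed bound}, that is, a number $K>0$ such that $\dH(G_tA,A)\le K\abs t$ for all its members $A$ and all $\abs t\le1$. We call $\cE\subseteq\cA$ \emph{invariant} if it is closed in $\cA$ and $G_t(\cE)=\cE$ for every Lipschitz flow and every $t$. These notions involve only the metric. Hence a surjective isometry maps invariant families onto invariant families.

Let $V:X\to X$ be a Lipschitz vector field, assumed to be affine if $\cA$ is of convex type, and let $(\phi_t)$ be its flow. By Gronwall's inequality, $G_tA=\phi_t[A]$ defines a Lipschitz flow on $\cA$. These flows show that invariant families cannot be too small.

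\begin{lemma}[Members of invariant families]\label{lem:members}
Let $\cE\subseteq\cA$ be nonempty and invariant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF_1(X)\subseteq\cE$.
\item If $\cE$ has a member with at least $n$ points, where $n\in\mathbb N$, then it has a compact member with at least $n$ points which lies on a line.
\item If $\cA$ is of convex type and $\cE\ne\cF_1(X)$, then $\cS(X)\subseteq\cE$.
\item If $\cA$ is of nonconvex type and $\cE$ has a member with exactly $m$ points, where $m\in\mathbb N$, then $\cF_m(X)\subseteq\cE$.
\end{enumerate}
Moreover, if $\cA$ is of nonconvex type and $N\in\cA$ is finite, there is a Lipschitz flow such that $G_tB\to N$ as $t\to\infty$ for all $B$ in a neighbourhood of $N$.
\end{lemma}

\begin{proof}
(i) The flow of $V(x)=y-x$ contracts every bounded set to $\{y\}$.

(ii) Given such a member $P$, choose a bounded linear projection $\pi$ of rank one which separates $n$ points of $P$. The flow of $V=\pi-I$ is $\pi+e^{-t}(I-\pi)$. Letting $t\to\infty$ gives $\overline{\pi[P]}\in\cE$.

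(iii) Constant fields and the field $V=I$ show that $\cE$ is stable under translations and positive dilations. By (ii), it contains some $[0,v]$ with $v\ne0$. Given $w\ne0$, choose a bounded projection $\pi$ onto $\mathbb Rw$ with $\pi v\ne0$. As in (ii), $[0,\pi v]\in\cE$. Hence $\cE$ contains all segments parallel to $w$.

(iv) Let $N$ be finite and $s$-separated, and let $\chi$ be a Lipschitz function equal to $1$ on $[0,s/4]$ and to $0$ on $[s/2,\infty)$. For continuous affine maps $V_a$, the field
\begin{equation}\label{eq:field}
V(x)=\sum_{a\in N}\chi(\norm{x-a})V_a(x)
\end{equation}
is Lipschitz and equals $V_a$ on $a+(s/4)B_X$. Suppose that $N$ has $m$ points. Taking the $V_a$ constant, we see that every $m$-point set near $N$ is the image of $N$ under a Lipschitz flow. Thus membership in $\cE$ is locally constant on the family of $m$-point sets. This family is path connected: move one point at a time if $\dim X\ge2$, and interpolate the increasing enumerations if $\dim X=1$. It is also dense in $\cF_m(X)$, and (iv) follows.

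For the last assertion, take $V_a(x)=a-x$ in \eqref{eq:field}.
\end{proof}

We now consider arbitrary Lipschitz flows, which are not assumed to come from $X$.

\begin{lemma}[Infinitesimal monotonicity]\label{lem:monotone}
Let $(G_t)$ be a Lipschitz flow on $\cA$, and let $M,s>0$. There are $t_0,K_0>0$ such that
\[
\ex(B,A)\le\ex(G_tB,G_tA)+K_0t^2
\]
whenever $0<\abs t\le t_0$, $A,B\in\cA$, $\abs A\le M$, $\dH(A,B)\le M\abs t$, and $A$ is either convex or finite and $s$-separated.
\end{lemma}

\begin{proof}
Let $K$ be a speed bound for $\{C\in\cA:\abs C\le M+1\}$, and put
\[
R=(M+2K+1)\abs t,\qquad\gamma=2R(e^{L\abs t}-1)=O(t^2).
\]
Choose $t_0\le1$ so that $2R\le\min\{1,s/2\}$ and $t^2+\gamma<\abs t$ for $0<\abs t\le t_0$. Let $b\in B\setminus A$. Take $x$ from Lemma~\ref{lem:escape} with $\eta=t^2$, and set $C=B\vee x$. Then
\[
\dH(C,B)\le R,\qquad R+\dist(b,A)-t^2\le\dH(C,A)\le2R.
\]
The map $G_t$ changes these two distances by at most $\gamma$. Since $B\subseteq C$,
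\[
\ex(G_tA,G_tC)\le\ex(A,C)+2K\abs t\le R-\abs t<\dH(C,A)-\gamma.
\]
Lemma~\ref{lem:transfer} now gives $\dist(b,A)\le\ex(G_tB,G_tA)+t^2+2\gamma$.
\end{proof}

The following lemma is an elementary form of the tangency criterion for flow invariance of Nagumo and Brezis; see \cite{Brezis1970}.

\begin{lemma}[Tangency]\label{lem:tangency}
Let $(G_t)$ be a Lipschitz flow, let $\cE\subseteq\cA$ be closed, and let $A_0\in\cE$. Suppose that
\begin{equation}\label{eq:tangent}
\dist(G_tA,\cE)=O(t^2)\qquad(t\to0)
\end{equation}
uniformly for $A\in\cE$ near $A_0$. Then $G_tA_0\in\cE$ for all small $\abs t$.
\end{lemma}

\begin{proof}
Put $g(t)=\dist(G_tA_0,\cE)$. For small $\abs t$, the members $A\in\cE$ which almost attain this distance are near $A_0$. Comparing $G_{t+\tau}A_0$ with $G_\tau A$, we obtain $g(t+\tau)\le e^{L\abs\tau}g(t)+K_1\tau^2$ for small $\abs t$ and $\abs\tau$, with a fixed $K_1$. Since $g(0)=0$, taking $m$ steps $\tau=t/m$ gives $g(t)\le K_1e^{L\abs t}t^2/m$. Let $m\to\infty$.
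\end{proof}

\begin{theorem}[Invariance of finite sets and segments]\label{thm:invariant}
The family $\cF_1(X)$ is invariant. If $\cA$ is of convex type, then $\cS(X)$ is invariant. If $\cA$ is of nonconvex type, then every $\cF_n(X)$ is invariant.
\end{theorem}

\begin{proof}
Fix a Lipschitz flow. We verify \eqref{eq:tangent} near every $A_0\in\cS(X)$ when $\cE=\cS(X)$, and near every $n$-point set $A_0$ when $\cE=\cF_n(X)$. Let $K$ be a speed bound for the ball of radius $2$ about $A_0$, and put $h=K\abs t$. All sets below lie in this ball when $A$ is near $A_0$ and $\abs t>0$ is small, and all estimates are uniform in $A$.

Let $\cE=\cF_n(X)$, with $n=1$ in the convex type. The sets $A\in\cE$ near $A_0$ have $n$ points and are $s$-separated for a fixed $s>0$. For each $a\in A$, choose a point of $G_tA$ within $2h$ of $a$. These points form a set $Q\in\cE$ with $Q\subseteq G_tA$ and $\dH(Q,A)\le2h$. Put $B=G_{-t}Q$. Then $\dH(A,B)\le3h$ and $\ex(G_tB,G_tA)=0$, so $\ex(B,A)=O(t^2)$ by Lemma~\ref{lem:monotone}. Each $a\in A$ is within $4h$ of some $b\in B$, and $\norm{a-b}=\dist(b,A)$ as soon as $8h\le s$. Hence $\dH(A,B)=O(t^2)$, and therefore $\dH(G_tA,Q)=O(t^2)$.

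Next let $\cE=\cS(X)$ and $A=[p,q]$, where $q-p=\norm{q-p}u$ and $u\in S_X$. Consider the longer segment
\[
A_1=[p-5hu,\,q+5hu].
\]
The convex set $G_tA_1$ contains a segment $Q$ whose endpoints are within $2h$ of those of $A_1$. For $B=G_{-t}Q$ we obtain, as before, $\dH(B,A_1)\le3h$ and $\ex(B,A_1)=O(t^2)$. Choose points of $B$ within $4h$ of the two endpoints of $A_1$. They are within $O(t^2)$ of points $p',q'\in A_1$. For small $\abs t$, the points $p',q'$ are within $5h$ of the respective endpoints, so $A\subseteq[p',q']$. Since $B$ is convex, $\ex(A,B)=O(t^2)$. We have $\dH(Q,G_tA)\le8h$, so Lemma~\ref{lem:monotone} at time $-t$ yields
\[
\ex(G_tA,Q)\le\ex(A,B)+O(t^2)=O(t^2).
\]
By the Hahn--Banach theorem, there is a $1$-Lipschitz affine projection $\pi$ onto a line containing $Q$. It satisfies $\norm{x-\pi x}\le2\dist(x,Q)$. Thus the segment $\overline{\pi[G_tA]}$ is within $O(t^2)$ of $G_tA$.

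For $A\in\cE$, the set $J=\{t:G_tA\in\cE\}$ is closed and contains $0$. If $\cE$ is $\cF_1(X)$ or $\cS(X)$, then $J$ is open by Lemma~\ref{lem:tangency}, so $J=\mathbb R$. For $\cF_n(X)$ we use induction. If $A$ has exactly $n$ points, its orbit avoids the invariant family $\cF_{n-1}(X)$. Hence Lemma~\ref{lem:tangency} applies at $G_tA$ for every $t\in J$, and again $J=\mathbb R$.
\end{proof}

\section{Rigidity of surjective isometries}

Let $F:\cA\to\cB$ be a surjective isometry between admissible hyperspaces over $X$ and $Y$. By Lemma~\ref{lem:members}(i) and Theorem~\ref{thm:invariant}, the singletons form the smallest nonempty invariant family. Hence $F(\{x\})=\{T(x)\}$ for a surjective isometry $T:X\to Y$, which is affine by the Mazur--Ulam theorem. Replacing $F$ by $A\mapsto T^{-1}[F(A)]$, whose range is again admissible, we assume until Theorem~\ref{thm:exact} that $X=Y$ and that $F$ fixes every singleton. In particular,
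\begin{equation}\label{eq:radius}
r_{F(A)}=r_A\qquad(A\in\cA).
\end{equation}
The same assumptions hold for $F^{-1}$.

\begin{proposition}[The convex type]\label{prop:convex}
If one of $\cA$ and $\cB$ is of convex type, then so is the other, and $F(A)=A$ for all $A\in\cA$.
\end{proposition}

\begin{proof}
We may assume that $\cB$ is of convex type. The subfamily $\cD=\{\{b\}\vee x:b,x\in X\}$ of $\cA$ is $\cS(X)$ or $\cF_2(X)$, so it is invariant. Lemma~\ref{lem:members}(iii) gives $\cS(X)\subseteq F(\cD)$. Thus $F^{-1}(\cS(X))$ is an invariant family contained in $\cD$ and different from $\cF_1(X)$. By Lemma~\ref{lem:members}(iii) or (iv), it equals $\cD$. Hence $F(\cD)=\cS(X)$.

Write $F(\{b\}\vee x)=[p,q]$. By \eqref{eq:radius}, the function $r_{[p,q]}$ is unchanged by both reflections $y\mapsto p+q-y$ and $y\mapsto b+x-y$. It tends to infinity at infinity, so it has no nonzero period. Therefore $p+q=b+x$, and
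\begin{equation}\label{eq:midpoint}
\tfrac12(b+x)\in F(\{b\}\vee x).
\end{equation}

Suppose that $b\in F(A)\setminus\co A$, and take $R>2r_A(b)$. Lemma~\ref{lem:escape}, applied to $\co A$, gives $x$ with $\norm{x-b}=R<\dist(x,A)$. For $C=\{b\}\vee x$ we have $\dH(C,A)>R$. On the other hand, \eqref{eq:radius} and \eqref{eq:midpoint} give
\[
\ex(F(C),F(A))\le r_C(b)=R,
\qquad
\ex(F(A),F(C))\le r_A(b)+\tfrac R2\le R.
\]
This contradiction shows that $F(A)\subseteq\co A$ for every $A\in\cA$.

If $\cA$ were of nonconvex type, a set of three collinear points would therefore be mapped into $\cS(X)=F(\cD)$, contrary to injectivity. So $\cA$ is of convex type and $F(A)\subseteq A$. The reverse inclusion follows by considering $F^{-1}$.
\end{proof}

In the next three lemmas, both hyperspaces are of nonconvex type.

\begin{lemma}[Preservation of finite cardinalities]\label{lem:card}
For every $n$, we have $F(\cF_n(X))=\cF_n(X)$.
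\end{lemma}

\begin{proof}
Let $n\ge2$, and assume the assertion for $n-1$. Then the invariant family $\cE=F(\cF_n(X))$ has a member with at least $n$ points. By Lemma~\ref{lem:members}(ii), it has a compact such member $Q$. The set $N=F^{-1}(Q)$ is finite, so some Lipschitz flow $(G_t)$ contracts a neighbourhood of $N$ to $N$. The Lipschitz flow $(FG_tF^{-1})$ then contracts a neighbourhood of $Q$ to $Q$. Since $Q$ is compact, this neighbourhood meets some $\cF_m(X)$. As $\cF_m(X)$ is invariant, $Q$ is finite. Lemma~\ref{lem:members}(iv) now gives $\cF_n(X)\subseteq\cE$, and the same argument applies to $F^{-1}$.
\end{proof}

\begin{lemma}[Sets with at most three points]\label{lem:three}
If $\dim X\ge2$, then $F$ fixes every member of $\cF_3(X)$.
\end{lemma}

\begin{proof}
Give $X^3$ the maximum norm, and write $\langle x\rangle=\{x_1,x_2,x_3\}$ for $x\in X^3$. Let $\Omega$ be the complement of the three subspaces $D_{ij}=\{x:x_i=x_j\}$, $i<j$. It is open and dense, and it is connected because $\dim X\ge2$. The map $x\mapsto\langle x\rangle$ sends every sufficiently small open ball centred in $\Omega$ isometrically onto an open ball of $\cF_3(X)$. By Lemma~\ref{lem:card} and Theorem~\ref{thm:mank}, each point of $\Omega$ has a neighbourhood on which
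\begin{equation}\label{eq:lift}
F(\langle x\rangle)=\langle\Lambda x\rangle
\end{equation}
for some surjective affine isometry $\Lambda$ of $X^3$.

Suppose that two such maps satisfy $\langle\Lambda x\rangle=\langle\Lambda'x\rangle$ on a nonempty open set. This set is covered by the six closed affine sets $\{x:\Lambda'x=\pi\Lambda x\}$, where $\pi$ permutes the coordinates. One of them has an interior point, so $\Lambda'=\pi\Lambda$. By connectedness, one map $\Lambda$ satisfies \eqref{eq:lift} on all of $\Omega$, and by continuity on $X^3$.

Write $\Delta v=(v,v,v)$. Since $F$ fixes singletons, $\Lambda\Delta v=\Delta v$; in particular $\Lambda$ is linear. By Lemma~\ref{lem:card}, $\Lambda$ maps $\bigcup D_{ij}$ onto itself. A real vector space is not a finite union of proper subspaces, so $\Lambda$ permutes the $D_{ij}$. After composing with a permutation of coordinates, we may assume that it preserves each of them. Let $\iota_iv$ have $v$ in position $i$ and zeros elsewhere. The two coordinates of $\Lambda\iota_iv$ other than the $i$th are equal, so
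\[
\Lambda\iota_iv=\iota_iW_iv+\Delta Z_iv
\]
for some linear maps $W_i,Z_i$. Summing over $i$ shows that each $W_i$ equals $W=I-Z_1-Z_2-Z_3$. Thus
\[
F(\langle x\rangle)=W[\langle x\rangle]+Z_1x_1+Z_2x_2+Z_3x_3.
\]
The triples $\iota_1v$, $\iota_2v$, $\iota_3v$, and $\iota_1v+\iota_2v$ all represent $\{0,v\}$. Distinct translates of a finite set are different, so $Z_1v=Z_2v=Z_3v=Z_1v+Z_2v$. Hence $Z_i=0$ and $W=I$.
\end{proof}

\begin{lemma}[Subsets of spheres]\label{lem:spheres}
If $C\in\cA$, $R>0$, and $C\subseteq b+RS_X$, then $\dist(b,F(C))\ge R$.
\end{lemma}

\begin{proof}
Conjugating by a translation, we may assume that $b=0$. We first note that
\begin{equation}\label{eq:far}
\dist(c,F(A))=\dist(c,A)\qquad(A\in\cA,\ \norm c\ge2\abs A).
\end{equation}
Indeed, for such $c$ we have $\dist(c,A)=\dH(A,\{0,c\})$, and likewise for $F(A)$, since $\abs{F(A)}=\abs A$. If $\dim X\ge2$, Lemma~\ref{lem:three} gives \eqref{eq:far}. If $\dim X=1$, then $A$ and $F(A)$ have the same minimum and maximum by \eqref{eq:radius}, and \eqref{eq:far} again follows.

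Let $0<t\le1/4$, $A=tC$, and $B=A\cup\{0\}$. Then $\dH(A,C)\le(1-t)R$ and $\dH(B,C)\ge R$. Let $c\in F(C)$. If $\norm c\ge2tR$, then \eqref{eq:far} yields
\[
\dist(c,F(B))=\dist(c,B)\le\dist(c,A)=\dist(c,F(A))\le(1-t)R.
\]
Otherwise $\dist(c,F(B))\le3tR\le(1-t)R$. Thus $\ex(F(C),F(B))<R$, and consequently
\[
R\le\ex(F(B),F(C))\le tR+\dist(0,F(C)).
\]
Let $t\to0$.
\end{proof}

\begin{theorem}[Representation of isometries]\label{thm:exact}
Let $F:\cA\to\cB$ be a surjective isometry between admissible hyperspaces over $X$ and $Y$. Then there is a surjective affine isometry $T:X\to Y$ with $F(A)=T[A]$ for all $A\in\cA$.
\end{theorem}

\begin{proof}
Normalize $F$ as above. By Proposition~\ref{prop:convex}, we may assume that both hyperspaces are of nonconvex type. If $b\in F(A)\setminus A$, let $C=A_{b,R}$ be as in \eqref{eq:radial}. Lemma~\ref{lem:spheres} gives
\[
R\le\dist(b,F(C))\le\dH(F(A),F(C))=\dH(A,C)<R,
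\]
which is impossible. Hence $F(A)\subseteq A$, and equality follows by symmetry.
\end{proof}

The idea of detecting a missing point by a subset of a sphere centred at that point is due to Gruber \cite{Gruber1980}; see also \cite{Foertsch2004}.

\section{Approximate isometries near the identity}

It is convenient to work with relations. An \emph{$\eps$-correspondence} between admissible hyperspaces $\cA$ and $\cB$ is a relation $\sim$ with domain $\cA$ and range $\cB$ such that
\[
\abs{\dH(A',B')-\dH(A,B)}\le\eps\qquad(A\sim A',\ B\sim B').
\]
It is \emph{standard} if $\{0\}\sim\{0\}$. The graph of a surjective $\eps$-isometry is an $\eps$-correspondence, and so is the inverse of an $\eps$-correspondence.

In this section, $\cA$ and $\cB$ are admissible hyperspaces over the same space $X$ with $\overline\cA=\overline\cB$, and $\sim$ is an $\eps$-correspondence between them. We call it \emph{$\theta$-close} if, for some $M$,
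\[
\dH(A,A')\le\theta\abs A+M\qquad(A\sim A').
\]
Since $\abs A-\abs{A'}$ is bounded, the inverse relation is then $\theta$-close as well.

\begin{lemma}[Approximate preservation of singletons]\label{lem:singletons}
If $\sim$ is $\theta$-close with $\theta<1$, there is a surjective linear isometry $U$ of $X$ with $\norm{U-I}\le\theta$ and
\[
\sup\{\abs{r_{A'}(Uy)-r_A(y)}:A\sim A',\ y\in X\}<\infty.
\]
\end{lemma}

\begin{proof}
Let $\{a\}\sim A'$ and $y\in A'$, and choose $B\sim\{y\}$. For $b\in B\setminus\{a\}$ and $R>0$, put $x=b+R(b-a)/\norm{b-a}$ and $C=B\vee x$, and choose $C'$ with $C\sim C'$. Then $\dH(C,B)\le R$ and $\dH(C,\{a\})\ge R+\norm{b-a}$, whereas
\[
\ex(A',C')\le\ex(A',B)+\dH(C,C')\le\theta R+O(1)\qquad(R\to\infty).
\]
For large $R$, Lemma~\ref{lem:transfer} gives $\norm{b-a}\le\ex(\{y\},A')+2\eps=2\eps$. Thus $\dH(B,\{a\})\le2\eps$ and $\dH(A',\{y\})\le3\eps$. By symmetry, every set related to a singleton, on either side, has diameter at most $3\eps$.

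For each $a\in X$, choose $D_a$ with $\{a\}\sim D_a$ and a point $f(a)\in D_a$. Then $f$ is a $7\eps$-isometry. Given $y\in X$, take $B\sim\{y\}$ and $b\in B$. Then $\norm{f(b)-y}\le\dH(\{b\},B)+\eps\le4\eps$. Theorem~\ref{thm:SV}, applied to $f-f(0)$, gives a surjective linear isometry $U$ for which $\dH(D_a,\{Ua\})$ is bounded. This implies the assertion on radius functions. It also gives $\norm{Ua-a}\le\theta\norm a+O(1)$, and hence $\norm{U-I}\le\theta$.
\end{proof}

\begin{lemma}[From radius functions to sets]\label{lem:sets}
Suppose that $\sim$ is $\theta$-close with $\theta<1$, and that $\abs{r_{A'}-r_A}\le\mu$ on $X$ whenever $A\sim A'$. Then $\dH(A,A')\le\mu+\eps$ whenever $A\sim A'$.
\end{lemma}

\begin{proof}
Let $b\in A'$ and $r=\dist(b,A)>0$. By symmetry, it suffices to prove $r\le\mu+\eps$. Fix $\eta>0$, and let $R$ be large.

In the convex type, take $x$ from Lemma~\ref{lem:escape}, and let $C=[b,x]\sim C'$. Then $\dH(C',A')\ge R+r-\eta-\eps$, while
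\[
\ex(A',C')\le r_{A'}(b)+\dH(C,C')\le\theta R+O(1).
\]
Hence
\[
R+r-\eta-\eps\le\ex(C',A')\le r_{C'}(b)\le r_C(b)+\mu=R+\mu,
\]
and we let $\eta\to0$.

In the nonconvex type, choose $C'\in\cB$ within $\eta$ of the set $A_{b,R}$ in \eqref{eq:radial}, and let $C\sim C'$. Then $r_C(b)\le R+\eta+\mu$. Fix $\kappa\in(\theta,1)$. For large $R$ we have $\dH(C,A_{b,R})<\kappa R$. Thus every $a\in A$, and every $c\in C$, belongs to a pair $(a,c)\in A\times C$ with $\norm{c-b-R\hat a}<\kappa R$. For such a pair, put $\rho=\norm{a-b}\in[r,R]$. The identity
\[
c-a=\Bigl(1-\frac\rho R\Bigr)(c-b)+\frac\rho R(c-b-R\hat a)
\]
gives $\norm{c-a}\le R+\eta+\mu-(1-\kappa)\rho$. Therefore
\[
R-\eta\le\dist(b,C')\le\dH(A,C)+\eps\le R+\eta+\mu+\eps-(1-\kappa)r.
\]
Letting $\eta\to0$ and $\kappa\to\theta$ yields $(1-\theta)r\le\mu+\eps$. Together with the same estimate for the inverse relation, this shows that $\sim$ is $0$-close. We may therefore repeat the argument with $\theta=0$.
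\end{proof}

\begin{lemma}[Comparison of radius functions]\label{lem:radii}
Suppose that $\sim$ is $0$-close. Let $P\sim\{q\}$ and $p\in P$. Then
\[
r_{A'}(y+q-p)\le r_A(y)+2\eps\qquad(A\sim A',\ y\in X).
\]
\end{lemma}

\begin{proof}
Let $c\in A'$. Let $E$ be a nonzero finite-dimensional subspace containing $c,y,p,q$, and let $u$ be a smooth point of $E$. Put $C_R'=\{0\}\vee Ru$, and choose $C_R\sim C_R'$. For large $R$ we have $\dH(C_R',A')\le\norm{Ru-c}$, and hence
\[
r_{C_R}(y)\le r_A(y)+\norm{Ru-c}+\eps.
\]
Also $\dH(C_R,P)\ge\norm{Ru-q}-\eps$, while $\ex(P,C_R)$ stays bounded. So, for large $R$, there is $x_R\in C_R$ with
\[
\norm{x_R-p}\ge\norm{Ru-q}-\eps-1/R.
\]
The point $x_R$ is at bounded distance from $[0,Ru]$ and has norm at least $R-O(1)$. Thus $x_R/R\to u$. Subtraction gives
\[
\norm{x_R-y}-\norm{x_R-p}\le r_A(y)+\norm{Ru-c}-\norm{Ru-q}+2\eps+1/R.
\]
By Lemma~\ref{lem:smooth}, $u^*(c-y-q+p)\le r_A(y)+2\eps$. Now apply \eqref{eq:norming} and take the supremum over $c\in A'$.
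\end{proof}

\begin{proposition}[Stability near the identity]\label{prop:near}
Suppose that $\sim$ is $\theta$-close with $\theta<1/2$. Then there is a surjective affine isometry $T$ of $X$ such that $\dH(A',T[A])\le\frac72\eps$ whenever $A\sim A'$. If $\sim$ is standard, one can take $T$ linear and replace $\frac72$ by $3$.
\end{proposition}

\begin{proof}
Take $U$ from Lemma~\ref{lem:singletons}, and replace each pair $(A,A')$ by $(A,U^{-1}[A'])$. The new $\eps$-correspondence is $2\theta$-close, and $\abs{r_{A'}-r_A}$ is uniformly bounded for it. By Lemma~\ref{lem:sets}, it is $0$-close.

If it is standard, apply Lemma~\ref{lem:radii} with $p=q=0$ to the relation and to its inverse. This gives $\abs{r_{A'}-r_A}\le2\eps$, and Lemma~\ref{lem:sets} gives $\dH(A,A')\le3\eps$.

In general, choose $\{0\}\sim D$, $D_1\sim\{0\}$, $v\in D$, and $w\in D_1$. Let $A\sim A'$ and $y\in X$. By Lemma~\ref{lem:radii},
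\[
r_{A'}(y-w)\le r_A(y)+2\eps.
\]
Given $c\in A'$, put $q=c-y$ and choose $P\sim\{q\}$. For every $p\in P$, the same lemma gives
\[
\norm p=\norm{c-(y+q-p)}\le r_A(y)+2\eps.
\]
Hence $\norm{c-y-v}\le\dH(\{q\},D)\le\abs P+\eps\le r_A(y)+3\eps$, that is,
\[
r_{A'}(y+v)\le r_A(y)+3\eps.
\]
For $z=(v-w)/2$, convexity yields $r_{A'}(y+z)\le r_A(y)+\frac52\eps$. Passing to the inverse relation interchanges $v$ and $w$, so $r_A(y-z)\le r_{A'}(y)+\frac52\eps$. Thus $\abs{r_{A'-z}-r_A}\le\frac52\eps$. Lemma~\ref{lem:sets}, applied to the pairs $(A,A'-z)$, gives $\dH(A',A+z)\le\frac72\eps$.
\end{proof}

\section{Optimality of the constants}

\begin{lemma}[From relations to bijections]\label{lem:bijection}
Let $\cA$ be admissible, let $G:\cA\to\cA$ be a bijection with $\sup_C\dH(G(C),C)<\infty$, and let $A,A'\in\cA$ be different from $\{0\}$. Suppose that the graph of $G$, together with the pairs $(\{0\},\{0\})$ and $(A,A')$, is a $1$-correspondence. Then no constant smaller than $\dH(A,A')$ can replace $3$ in \eqref{eq:main} for bijections $F:\cA\to\cA$.
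\end{lemma}

\begin{proof}
Let $\eta>0$. The space $\cA$ has no isolated points. Hence, for any two of its elements, shifting along two disjoint sequences gives a bijection of $\cA$ onto their complement which moves each element by at most $\eta$. Let $H_1$ and $H_2$ be such bijections, omitting $G(\{0\}),G(A)$ and $\{0\},A'$, respectively. Define $F(\{0\})=\{0\}$, $F(A)=A'$, and $F=H_2H_1^{-1}G$ elsewhere. Then $F$ is a bijective $(1+4\eta)$-isometry. The only linear map $U$ for which $\dH(F(C),U[C])$ is bounded is the identity. Any valid constant is therefore at least $\dH(A,A')/(1+4\eta)$.
\end{proof}

\begin{proposition}[Lower bounds]\label{prop:sharp}
Let $\cA$ be admissible over $X$. For bijections $F:\cA\to\cA$, the constant $3$ in \eqref{eq:main} cannot be replaced by a number smaller than $2$. If $X=\ell_\infty^3$, it cannot be replaced by a number smaller than $3$.
\end{proposition}

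\begin{proof}
For the first assertion, take $u\in S_X$, $G(C)=C+u$, $A=\{-3u\}\vee0$, and $A'=\{-3u\}\vee2u$. Since $\dH(A',G(A))=1$ and $\abs A=\abs{A'}$, Lemma~\ref{lem:bijection} applies, and $\dH(A,A')=2$.

Now let $X=\ell_\infty^3$, with unit vectors $e_1,e_2,e_3$. For $C\in\cA$, put
\[
\alpha(C)=\sup_{c\in C}\max\{\abs{c_1},\abs{c_2}\},
\qquad
\beta(C)=\sup_{c\in C}\abs{c_3},
\]
and define
\[
s(C)=\min\Bigl\{2,\max\Bigl\{1,\frac{\alpha(C)-\beta(C)}2\Bigr\}\Bigr\},
\qquad
G(C)=C+s(C)e_3.
\]
The function $t\mapsto s(C+te_3)$ is $\frac12$-Lipschitz, so $G$ is bijective on each line $\{C+te_3:t\in\mathbb R\}$, and hence on $\cA$. Since $1\le s\le2$, $G$ is a $1$-isometry. Moreover, $\abs{G(C)}$ and $\abs C$ differ by at most $1$. This is clear if $s(C)=1$. If $s(C)>1$, then $\alpha(C)>\beta(C)+2$, and both numbers equal $\alpha(C)$.

Fix $k\ge1$, and put $N=2k+6$ and $b=(N,-N,0)$. Let $A$ be the set
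\[
\{b-ke_1,\ b-ke_2,\ b-e_3\}
\]
in the nonconvex type, and its convex hull in the convex type. Put $A^+=A\vee b$ and $A'=A^++2e_3$. Then $\dH(A,A^+)\le1$ and $\abs A=\abs{A'}=N+k$. To apply Lemma~\ref{lem:bijection}, it remains to show that
\begin{equation}\label{eq:compatible}
\abs{\dH(A',G(C))-\dH(A,C)}\le1\qquad(C\in\cA).
\end{equation}
Put $D=C+(s(C)-2)e_3$, so that $\dH(A',G(C))=\dH(A^+,D)$. If $s(C)=2$, then $D=C$, and \eqref{eq:compatible} follows from $\dH(A,A^+)\le1$. Suppose that $s(C)<2$. Since $\dH(C,D)\le1$, it is enough to prove
\begin{equation}\label{eq:invisible}
\dH(A^+,D)=\dH(A,D).
\end{equation}

Let $R=r_D(b)$ and $m=R-k-1$. Both sides of \eqref{eq:invisible} exceed $m$, because $A\subseteq A^+\subseteq b+kB_X$. They are therefore unchanged if $\norm{a-c}$ is replaced by $\psi(a,c)=\max\{m,\norm{a-c}\}$ in the definition of $\dH$. From $s(C)<2$ we get $\alpha(D)\le\beta(D)+5\le R+5$. For $a\in A^+$ and $c\in D$, it follows that
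\[
c_1-a_1\le R+5-(N-k)=m,\qquad a_2-c_2\le-N+R+5\le m.
\]
Thus, on $A^+\times D$,
\[
\psi(a,c)=\max\{m,\ a_1-c_1,\ c_2-a_2,\ \abs{a_3-c_3}\}.
\]
Write $a\in A^+$ as $\lambda b+(1-\lambda)a_0$, with $a_0\in A$ and $\lambda\in[0,1]$, where $\lambda\in\{0,1\}$ in the nonconvex type. Then $a-\lambda ke_1$ and $a-\lambda ke_2$ belong to $A$, and
\[
\psi(a-\lambda ke_1,c)\le\psi(a,c)\le\psi(a-\lambda ke_2,c)\qquad(c\in D).
\]
By the first inequality, $\sup_c\inf_a\psi(a,c)$ is the same for $A^+$ as for $A$. By the second, so is $\sup_a\inf_c\psi(a,c)$. This proves \eqref{eq:invisible}.

Finally, the functional $x^*(x)=(x_1+x_2)/k+x_3$ has norm $1+2/k$, and $x^*(b+2e_3-a)=3$ for all $a\in A$. Hence $\dH(A,A')\ge3k/(k+2)$. Apply Lemma~\ref{lem:bijection} and let $k\to\infty$.
\end{proof}

\section{Proof of the main theorem and consequences}

The limit in the next proof is a variant of the direct method of Hyers \cite{Hyers1941,HyersUlam1945}. We take the dilation factor close to $1$, so that Proposition~\ref{prop:near} supplies the Cauchy estimate.

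\begin{theorem}[Stability of correspondences]\label{thm:corr}
Let $\sim$ be an $\eps$-correspondence between admissible hyperspaces $\cA$ over $X$ and $\cB$ over $Y$. Then some surjective linear isometry $X\to Y$ carries $\overline\cA$ onto $\overline\cB$. Moreover, there is a surjective affine isometry $T:X\to Y$ with
\[
\dH(A',T[A])\le\tfrac72\eps\qquad(A\sim A').
\]
If $\sim$ is standard, one can take $T$ linear and replace $\frac72$ by $3$.
\end{theorem}

\begin{proof}
Choose $\{0\}\sim D$. Adding the pair $(\{0\},\{0\})$ gives a standard $\delta$-correspondence $\approx$, where $\delta=\eps+\abs D$. Put $\lambda=6/5$, and consider all pairs
\[
(A',\lambda^{-1}A''),\qquad\text{where }A\approx A'\text{ and }\lambda A\approx A''\text{ for some }A\in\cA.
\]
Dilations are bijections of $\cA$ and of $\cB$, so these pairs form a standard $2\delta$-correspondence of $\cB$ with itself. It is $\frac25$-close, because $\abs A\le\abs{A'}+\delta$ and
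\[
\dH(A',\lambda^{-1}A'')\le\dH(A',A'')+(1-\lambda^{-1})\abs{A''}\le2(\lambda-1)\abs A+2\delta.
\]
By Proposition~\ref{prop:near}, there is a surjective linear isometry $W$ of $Y$ such that $\dH(\lambda^{-1}A'',W[A'])\le6\delta$ for all these pairs.

Choose $F_0:\cA\to\cB$ with $A\approx F_0(A)$ and $F_0(\{0\})=\{0\}$. Every member of $\cB$ is within $\delta$ of the range of $F_0$. Define
\[
F_n(A)=\lambda^{-n}W^{-n}[F_0(\lambda^nA)].
\]
Then $F_n:\cA\to\cB$ is a $\lambda^{-n}\delta$-isometry with $\lambda^{-n}\delta$-dense range, and
\[
\dH(F_{n+1}(A),F_n(A))\le6\delta\lambda^{-n}\qquad(A\in\cA).
\]
So $(F_n)$ converges uniformly to an isometry of $\cA$ onto a dense subset of $\overline\cB$. By completeness, the limit extends to a surjective isometry $\overline\cA\to\overline\cB$ fixing $\{0\}$. By Theorem~\ref{thm:exact}, it is induced by a surjective linear isometry $V:X\to Y$.

The pairs $(A,V^{-1}[A'])$ with $A\sim A'$ now form a $0$-close $\eps$-correspondence between two admissible hyperspaces over $X$ with the same closure. It is standard if $\sim$ is. A second application of Proposition~\ref{prop:near} completes the proof.
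\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:corr}, applied to the graph of $F$, gives (a) and the existence of $U$ in (b). Two linear maps satisfying \eqref{eq:main} have bounded difference, so they coincide. Part (c) is contained in Proposition~\ref{prop:sharp}.
\end{proof}

Recall that the weak-star exposed points of $B_{X^*}$ are the functionals $u^*$ associated with the smooth points $u$ of $X$.

\begin{corollary}[Convex sets in smooth spaces]\label{cor:smooth}
In part \textup{(b)} of the Main Theorem, assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cA$ is of convex type and $X$ is G\^ateaux smooth;
\item $\cA=\cK(X)$, $\cB=\cK(Y)$, and the weak-star exposed points of $B_{X^*}$ are weak-star dense in $S_{X^*}$.
\end{enumerate}
Then $\dH(F(A),U[A])\le2\eps$ for all $A\in\cA$, and the constant $2$ is optimal.
\end{corollary}

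\begin{proof}
By Theorem~\ref{thm:corr}, both hyperspaces are of convex type. We may assume that $X=Y$ and $U=I$, so that the graph $\sim$ of $F$ is standard and $0$-close. Write $\sigma_A(x^*)=\sup_Ax^*$. Let $u$ be a smooth point of $X$, let $A\sim A'$ and $b\in A'$, and let $[0,Ru]\sim C_R'$. Then $\dH(C_R',A')\ge R-\sigma_A(u^*)-\eps$, while $\ex(A',C_R')$ is bounded. For large $R$, there is therefore $x_R\in C_R'$ with
\[
\norm{x_R-b}\ge R-\sigma_A(u^*)-\eps-1/R,
\qquad
\norm{x_R}\le\abs{C_R'}\le R+\eps.
\]
As in Lemma~\ref{lem:radii}, $x_R/R\to u$, and Lemma~\ref{lem:smooth} gives $u^*(b)\le\sigma_A(u^*)+2\eps$. Using also the inverse relation, we obtain $\abs{\sigma_{A'}(u^*)-\sigma_A(u^*)}\le2\eps$.

In case (i), the functionals $u^*$ are norm dense in $S_{X^*}$ by the Bishop--Phelps theorem. In case (ii), they are weak-star dense, and the support functions are weak-star continuous on $B_{X^*}$. In either case
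\[
\dH(A,A')=\sup_{x^*\in S_{X^*}}\abs{\sigma_{A'}(x^*)-\sigma_A(x^*)}\le2\eps.
\]
Optimality follows from Proposition~\ref{prop:sharp}.
\end{proof}

\begin{corollary}[Gromov--Hausdorff rigidity]\label{cor:GH}
The Gromov--Hausdorff distance between admissible hyperspaces $\cA$ over $X$ and $\cB$ over $Y$ is zero if some surjective linear isometry $X\to Y$ carries $\overline\cA$ onto $\overline\cB$, and is infinite otherwise.
\end{corollary}

\begin{proof}
Spaces with isometric completions are at distance zero. If the distance is finite, there is an $\eps$-correspondence for some $\eps$, and Theorem~\ref{thm:corr} applies.
\end{proof}

We finally note that some closure condition on the hyperspaces is necessary. Let $X$ be an infinite-dimensional Hilbert space. For every finite set $C$, adding orthogonal vectors shows that $\ex(B_X,C)=\ex(S_X,C)\ge1$, and hence $\dH(B_X,C)=\dH(S_X,C)$. On the family consisting of $B_X$, $S_X$, and the nonempty finite sets, the transposition of $B_X$ and $S_X$ is therefore a surjective isometry which is not induced by any map of $X$.

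\end{document}
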